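\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\HC}{\overline{HC}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hskip5pt\vrule height4pt width4pt depth0pt\par\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\noindent}

\begin{document}

\title{On the Fundamental Cycle\\ of Multiparametric Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aschieri and Bonechi constructed a cycle of dimension $N$ over the
multiparametric orthogonal sphere $\Sph^N_{q,r}$ in the limit $r=1$.
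We remove the restriction on $r$. For every $N\geq2$, all nonzero complex
parameters (roots of unity included) and every diagonal automorphism
$\sigma$, we construct an explicit $\sigma$--twisted cycle of dimension $N$
on which the instanton has charge one. For $r=1$ and $\sigma=\id$ we
recover their cocycle. We prove that the charge classifies the cycles of
dimension $N$ up to coboundaries, and we find all $\sigma$ for which the
Hochschild class is nonzero. For ordinary cycles this happens exactly when
$r$ is a root of unity, of odd order if $N$ is even. On the compact real
form with $r\neq1$, a cycle of nonzero charge can be ordinary, or covariant
under the quantum orthogonal group, or nontrivial in Hochschild cohomology,
but it never has two of these properties.
\end{abstract}

\section{Introduction}
In noncommutative geometry the integral over a closed oriented manifold is
replaced by a {\it cycle}, a differential graded algebra with a closed
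graded trace \cite{Connes}. The character of a cycle is a cyclic cocycle.
Its Hochschild class tells whether the dimension of the cycle is genuine or
has only been raised by the periodicity operator. For homogeneous spaces
of quantum groups the existence of a cycle of the classical dimension is a
delicate matter.

The multiparametric orthogonal spheres $\Sph^N_{q,r}$ \cite{FRT,Res} are a
good test case. At $r=1$ they are the twisted spheres of \cite{CL,CDV}.
Aschieri and Bonechi proved that in this case the covariant calculus and
the Haar functional form a cycle of dimension $N$ \cite[Theorem 7]{AB}, and
that the instanton on an even sphere has charge one
\cite[Proposition 15]{AB}. They also found that their calculus collapses
as soon as $r\neq1$.

For $r\neq1$ the best understood cases are $N=2$, a Podle\'s sphere, and
$N=3$, which contains $SU_q(2)$. Their Hochschild dimension drops
\cite{MNW}, and it is restored if traces are twisted by an automorphism as
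in \cite{KMT}. This was shown, for a parameter that is not a root of unity,
by Hadfield \cite{Had} and by Hadfield and Kr\"ahmer \cite{HK}. Twisted
cyclic cocycles with nonzero Hochschild class in these two dimensions
are constructed in \cite{HK} and, from modular Fredholm modules, in
\cite{RSY}. For the standard Podle\'s sphere see \cite{Kr}, and \cite{SW}
for an invariant cocycle. In arbitrary dimension, Hawkins and Landi
\cite{HL} treated the uniparametric spheres with real parameter. They gave
generators of $K$--theory and $K$--homology and computed their pairing by
means of cyclic cocycles of degree $0$ and $1$. We know of no earlier
construction of a top degree cocycle with nonzero Hochschild class for
general $N$ and $r\neq1$, nor of a classification of such cocycles.

Here we extend the theorem of \cite{AB} to the whole family and determine
which of its features survive. Section 2 introduces the spheres and their
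instantons. In Section 3 we construct a $\sigma$--twisted cycle of
dimension $N$ for all values of the parameters and every diagonal
automorphism $\sigma$ (Theorem \ref{cycle}). It involves only finite sums
and integrals of polynomials, so it has no poles at roots of unity, and
it specializes to the cocycle of \cite{AB}. In Section 4 we show that the
instanton always has charge one. In Section 5 we list the $\sigma$ for
which the Hochschild class is nonzero (Theorem \ref{class}). In Section 6
we prove that every cycle of dimension $N$ is cohomologous to a multiple of
ours (Theorem \ref{unique}). The last section deals with the compact real
form. There we obtain a covariant cycle for every $r>0$, and we show that
for $r\neq1$ the cycle of \cite{AB} has three distinct continuations, whose
properties cannot be combined (Theorem \ref{three}).

\section{Multiparametric Spheres and their Instantons}
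Fix $N\geq2$ and write $N=2n$ or $N=2n-1$. Put $d_j=2j-1$ in the first
case and $d_j=2j-2$ in the second. The parameters $r$ and $p_{ji}$,
$1\leq i<j\leq n$, are arbitrary nonzero complex numbers.

Let $P_0=\C[z]$ if $N$ is even, let $P_0=\C$ and $z=0$ if $N$ is odd, and
put $s_0=z^2$. The algebra $P_j$ is obtained from $P_{j-1}$, which has
$d_j$ generators, by adjoining $x_j,y_j$ with the relations
\begin{equation}\label{rel}
\begin{gathered}
x_ja=\phi_j(a)x_j,\qquad y_ja=\phi_j^{-1}(a)y_j\qquad(a\in P_{j-1}),\\
s_j:=s_{j-1}+y_jx_j=r^2s_{j-1}+x_jy_j .
\end{gathered}
\end{equation}
Here $\phi_j(z)=rz$, $\phi_j(x_i)=rp_{ji}x_i$ and
$\phi_j(y_i)=rp_{ji}^{-1}y_i$. By induction $s_j$ is central in $P_j$, and
$P_j$ is an iterated Ore extension. It is therefore a domain with a basis
of ordered monomials. The quantum plane is $P=P_n$, and $V$ is the span of
its $N+1$ generators. With $c=s_n$, the sphere is
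$$A=\Sph^N_{q,r}=P/(c-1).$$

For $p_{ji}=1$ this is the presentation of the $R$--matrix sphere given in
\cite[Section 2]{HL}, with their parameter equal to $r^{-1}$. The general
case is its twist, with $q_{ab}=rp_{ji}$ for $a=n+1-j$, $b=n+1-i$ in the
notation of \cite{AB}. The generators differ from those of \cite{AB} by a
rescaling. At the finitely many $r$ where the $R$--matrix description is
singular we take (\ref{rel}) as the definition. The {\it compact real form}
is the case $r>0$, $|p_{ji}|=1$, with $x_j^\star=y_j$ and $z^\star=z$.

We give $x_j,y_j,z$ the weights $e_j,-e_j,0\in\Z^n$. A {\it diagonal}
automorphism $\sigma$ multiplies elements of weight $\mu$ by $\chi^\mu$,
for some $\chi\in(\C^\times)^n$. All automorphisms called $\sigma$ are
diagonal. We write $\nu$ for the one with $\chi_j=r^{-d_j}$.

\head{Cycles}
On $A^{\otimes(k+1)}$ define
\begin{align*}
\lambda_\sigma(a_0,\ldots,a_k)&=(-1)^k(\sigma(a_k),a_0,\ldots,a_{k-1}),\\
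b_\sigma(a_0,\ldots,a_k)&=\sum_{i<k}(-1)^i(\ldots,a_ia_{i+1},\ldots)
+(-1)^k(\sigma(a_k)a_0,a_1,\ldots,a_{k-1}).
\end{align*}
The homology of $b_\sigma$ is $HH^\sigma_*(A)$. The homology of $b_\sigma$
on $(A/\C)^{\otimes(k+1)}/(1-\lambda_\sigma)$ is the reduced cyclic
homology $\HC^\sigma_*(A)$, with dual $\HC_\sigma^*(A)$. Thus a
{\it cocycle} is a functional $\varphi$ with $\varphi b_\sigma=0$ and
$\varphi\lambda_\sigma=\varphi$ that vanishes when one argument is $1$.
Its Hochschild class is its restriction to $HH^\sigma_*(A)$.

The $\sigma$--invariant tensors form a cyclic module which computes
$HH^\sigma_*$ \cite[Sections 1--2]{Had}. So for $k\geq2$ we have Connes'
exact sequence, in the reduced form of \cite[2.2.13--14]{Loday}:
\begin{equation}\label{SBI}
HH^\sigma_{k+1}\to\HC^\sigma_{k+1}\stackrel{S}{\to}\HC^\sigma_{k-1}
\stackrel{B}{\to}HH^\sigma_{k}\to\HC^\sigma_k .
\end{equation}

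A {\it $\sigma$--cycle} of dimension $k\geq1$ consists of a unital
differential graded algebra $\Omega=\Omega_0\oplus\dots\oplus\Omega_k$, a
unital morphism $\pi:A\to\Omega_0$, an automorphism $\sigma$ of
$(\Omega,d)$ with $\sigma\pi=\pi\sigma$, and a functional on $\Omega_k$
such that
\begin{equation}\label{axioms}
\int d\omega=0,\qquad
\int\omega\omega'=(-1)^{|\omega||\omega'|}\int\sigma(\omega')\,\omega .
\end{equation}
It is {\it ordinary} if $\sigma=\id$. Its character
$\int\pi(a_0)d\pi(a_1)\cdots d\pi(a_k)$ is a cocycle. Conversely, every
cocycle is the character of a $\sigma$--cycle on the truncated universal
calculus \cite[Theorems 2.1, 2.2]{KMT}. We reserve the name
``twisted sphere'' for the case $r=1$.

\head{The instanton}
Following \cite{HL}, put $u_0=z$ and
\begin{equation}\label{u}
u_j=\begin{pmatrix}\phi_j(u_{j-1})&x_j\\ y_j&-u_{j-1}\end{pmatrix},
\qquad u=u_n .
\end{equation}
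The relations (\ref{rel}) give $u_j^2=s_j1$. Hence $u^2=1$ over $A$, and
$e=\frac12(1+u)$ is the instanton projector when $N$ is even.

Label rows and columns by $\epsilon\in\{0,1\}^n$, with $\epsilon_j=1$ for
the upper block in (\ref{u}). The entry $u_{\epsilon\epsilon'}$ has weight
$\epsilon-\epsilon'$. Put
$$K=\diag(\chi^\epsilon),\qquad
\gamma=\diag((-1)^{\epsilon_1+\dots+\epsilon_n}),\qquad G=K\gamma^N.$$
For odd $N$ the matrix $u$ anticommutes with $\gamma$, so in all cases
\begin{equation}\label{G}
\sigma(u)G=(-1)^NGu .
\end{equation}
For $k\equiv N$ mod $2$ let
$$v^\sigma_k=\Tr(Gu^{\otimes(k+1)})=\sum G_{\epsilon^0\epsilon^0}\,
u_{\epsilon^0\epsilon^1}\otimes\dots\otimes u_{\epsilon^k\epsilon^0}
\in V^{\otimes(k+1)},\qquad v^\sigma_{-1}=\Tr\,G.$$
By (\ref{G}), $\lambda_\sigma v^\sigma_k=v^\sigma_k$. Each term of
$b_\sigma v^\sigma_k$ is, up to sign, $v^\sigma_{k-2}$ with a factor $1$
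inserted. So $v^\sigma_N$ defines a class in $\HC^\sigma_N(A)$. The
{\it charge} of an $N$--cocycle $\varphi$ is
$$\langle\varphi\rangle=\varphi(v_N^\sigma)/(2^{N+1}n!).$$
For $N=2n$ this equals $\frac1{n!}\varphi(\Tr(Ke^{\otimes(2n+1)}))$, the
Chern--Connes pairing in its equivariant form \cite{NT}. For odd $N$, the
chain $v_N^\sigma$ is built in the same way from the invertible
off--diagonal block of $u$.

The next lemma is the analogue of the vanishing of the lower Chern
characters in \cite{CL}. For $N=2$ compare \cite[Section 3.8]{DA}.

\begin{lemma}\label{vol}
We have $v^\nu_k=0$ for $k<N$. In particular $b_\nu v^\nu_N=0$.
\end{lemma}
\pf Let $v_k^{(j)}$ be the same chain built from $u_j$. We show by
induction on $j$ that it vanishes for $-1\leq k\leq d_j-1$, $k\equiv N$.
For $j=0$ there is no such $k$.

Expand $v^{(j)}_k$ according to the positions of $x_j$ and $y_j$, which
occur an equal number $l$ of times. A term with $l\geq1$ is obtained from
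$v^{(j-1)}_{k-2l}=0$ by applying linear maps to its factors and inserting
$x_j$'s and $y_j$'s, so it vanishes. Since $v_k^{(j-1)}$ has weight zero,
the terms with $l=0$ add up to
$$(-1)^N(r^{k+1-d_j}-1)\,v^{(j-1)}_k .$$
The first factor vanishes if $k=d_j-1$, and the second if $k<d_j-1$.
Finally, $d_n-1=N-2$.\eop

\section{A Cycle on $\Sph^N_{q,r}$}
Let $I$ be the box with coordinates $t_1\in[-1,1]$ and
$t_2,\ldots,t_n\in[0,1]$ if $N$ is even. If $N$ is odd we set $t_1=0$ and
keep only $t_2,\ldots,t_n$. In both cases $\dim I=N-n$. On the vector
space with basis $|k\rangle$, $k\in\Z^n$, define
$$\xi_j|k\rangle=t_jr^{k_j}|k\rangle,\qquad
S_j|k\rangle=\prod_{i<j}p_{ji}^{-k_i}\,|k-e_j\rangle,\qquad
R_j=\xi_{j+1}\cdots\xi_n .$$
Then $S_j\xi_j=r\xi_jS_j$, $S_j$ commutes with the other $\xi_i$, and
$S_jS_i=p_{ji}S_iS_j$ for $i<j$. Put
\begin{equation}\label{pi}
\pi(z)=R_0,\qquad \pi(x_j)=R_jS_j,\qquad
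\pi(y_j)=R_j(1-\xi_j^2)S_j^{-1}.
\end{equation}
On generators $a$ of $P_{j-1}$ we have
$S_j\pi(a)S_j^{-1}=\pi(\phi_j(a))$, and $\pi(a)$ commutes with
$\xi_j,\ldots,\xi_n$. Moreover
$$\pi(y_j)\pi(x_j)=R_j^2-R_{j-1}^2,\qquad
\pi(x_j)\pi(y_j)=R_j^2-r^2R_{j-1}^2.$$
So (\ref{rel}) holds with $\pi(s_j)=R_j^2$. As $R_n=1$, we obtain a
representation of $A$ depending polynomially on $t\in I$.

\head{The calculus}
Adjoin anticommuting generators $\theta_1,\ldots,\theta_n$ of degree one to
the polynomial differential forms on $I$. Consider the $\Z^n\times\Z^n$
matrices $T$ over this graded commutative algebra such that
\begin{itemize}
\item[(i)] $T_{kl}=0$ when $|k-l|$ is large;
\item[(ii)] $T_{kl}$ does not contain $\theta_j$ when $|k_j|$ is large,
for each $j$.
\end{itemize}
They form a graded algebra. Let $\Pi_j$ be the projection onto the span of
the $|k\rangle$ with $k_j<0$, and put
$$dT=d_IT+\sum_j\theta_j\,[\Pi_j,T],$$
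where $d_I$ is the de Rham differential applied to the entries. By (i),
$d$ preserves (ii). It is a graded derivation, and $d^2=0$ because the
$\Pi_j$ are constant and commute. Let $\Omega$ be the differential
subalgebra generated by $\pi(A)$. It vanishes above degree $N$.

A form of degree $N$ contains every $\theta_j$, so it is a finite matrix.
We define
\begin{equation}\label{int}
\int\omega=\int_I\sum_{k\in\Z^n}\chi^k\,\omega_{kk},
\qquad\omega\in\Omega_N,
\end{equation}
where $\int_I\beta\,\theta_1\cdots\theta_n$ means $\int_I\beta$. In each
direction $k_j$ this is the Toeplitz cocycle of the circle \cite{Connes},
weighted by $\chi$. The choice of $I$ is dictated by the following
Stokes formula.

\begin{proposition}\label{stokes}
$\int d\omega=0$ for all $\omega\in\Omega_{N-1}$.
\end{proposition}
\pf The commutators $[\Pi_j,\omega]$ have zero diagonal, so
$(d\omega)_{kk}=d_I\omega_{kk}$. Only the part of $\omega$ containing all
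the $\theta_j$ contributes, and this part is a finite matrix. By Stokes'
theorem on $I$, it suffices to show that on each face some $\theta_i$ is
absent from all the $\omega_{kk}$.

We claim that for each face there is an $i$ such that
$(1-\Pi_i)\pi(a)\Pi_i=0$ on that face for all $a\in A$. It is enough to
check this on generators. On $t_j=\pm1$ take $i=j$. Only $\pi(y_j)$ raises
$k_j$, and its entries from $k_j=-1$ to $k_j=0$ contain the factor
$1-t_j^2$. On $t_j=0$, $j\geq2$, take $i=1$. There
$\pi(x_1)=\pi(y_1)=0$, and the other generators commute with $\Pi_1$.

Now consider the matrices of forms on the face which are block triangular
in this sense and whose two diagonal blocks do not contain $\theta_i$. They
are closed under products and under $d$. Hence they include the
restriction of $\omega$.\eop

Extend $\sigma$ to $\Omega$ by $\sigma(T)_{kl}=\chi^{l-k}T_{kl}$. This
commutes with $d$, and $\sigma\pi=\pi\sigma$. If
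$|\omega|+|\omega'|=N$, then
$$\sum_{k,l}\chi^k\omega_{kl}\omega'_{lk}
=(-1)^{|\omega||\omega'|}\sum_{k,l}\chi^l\sigma(\omega')_{lk}\,\omega_{kl},$$
and both sums are finite by (i) and (ii). This is the second identity in
(\ref{axioms}). We have proved:

\begin{theorem}\label{cycle}
For all $r,p_{ji}\in\C^\times$ and every diagonal automorphism $\sigma$,
$(\Omega,d,\int)$ is a $\sigma$--cycle of dimension $N$ over
$\Sph^N_{q,r}$.\eop
\end{theorem}

We write its character as
\begin{equation}\label{tau}
\tau_\sigma(a_0,\ldots,a_N)=\kappa_N\int\pi(a_0)\,d\pi(a_1)\cdots d\pi(a_N),
\end{equation}
where the constant $\kappa_N\neq0$ depends only on $N$ and is fixed in the
next section. On given words in the generators, $\tau_\sigma$ is a Laurent
polynomial in $r$, the $p_{ji}$ and the $\chi_j$.

\begin{proposition}\label{limit}
On the twisted spheres ($r=1$, $|p_{ji}|=1$) the cocycle $\tau_\id$ is,
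up to normalization, the character of the cycle of \cite[Theorem 7]{AB}.
\end{proposition}
\pf Let $a_i$ have weight $\mu^i$. Since $r=1$, we have
$\pi(a_i)=f_i(t)S^{\mu^i}$, where
$S^\mu=S_1^{\mu_1}\cdots S_n^{\mu_n}$. Both cocycles vanish unless
$\sum\mu^i=0$, and then $S^{\mu^0}\cdots S^{\mu^N}$ is a scalar $\beta$.

Expand the $k$--th diagonal entry in (\ref{tau}). In each term the index
$k_j$ enters only through one commutator $[\Pi_j,S^{\mu^i}]$, and
summing over $k_j$ replaces this commutator by $\mu^i_jS^{\mu^i}$. Hence
$\tau_\id$ is a constant times
$$\beta\int_{I\times T^n}g_0\,dg_1\cdots dg_N,\qquad
g_i=f_i(t)\zeta^{\mu^i},\quad\zeta\in T^n.$$
The integrand is a top form of weight zero, so it is unchanged by the
substitution $\zeta_j\mapsto\zeta_j(1-t_j^2)^{1/2}$. After this
substitution (\ref{pi}) becomes $z=R_0$,
$x_j=\bar y_j=R_j(1-t_j^2)^{1/2}\zeta_j$, a system of polar coordinates on
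the round sphere.

Thus $\tau_\id$ is proportional to the product of the de Rham cycle of
$S^N$ with the canonical trace of the noncommutative torus, pulled back by
$x_j\mapsto x_j\otimes S_j$, $y_j\mapsto y_j\otimes S_j^{-1}$. The cycle of
\cite{AB} has the same description, by \cite[Remark 12]{AB} and because
its Haar functional takes the commutative values on ordered monomials
\cite[Section 3]{AB}.\eop

\section{Charge of the Instanton Bundle}
The pairing reduces to a finite matrix which contains none of the
parameters. Define $w_0=1$ and
$$w_j=\begin{pmatrix}t_jw_{j-1}&1\\1-t_j^2&-t_jw_{j-1}\end{pmatrix},
\qquad w=w_n(t).$$
Let $\partial w=d_Iw+\sum_j\theta_j[\epsilon_j,w]$, where $\epsilon_j$ is
regarded as a diagonal matrix, and let
$\Theta=\Tr(\gamma^Nw(\partial w)^N)$.

\begin{lemma}\label{block}
Let $D=\diag(S_n^{\epsilon_n}\cdots S_1^{\epsilon_1})$. Then
$D^{-1}\pi(u)D=w(\xi)$. Moreover
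\begin{equation}\label{Theta}
\Theta=C_N\prod_jt_j^{d_j-1}dt_j\;\theta_1\cdots\theta_n,\qquad C_N\neq0,
\end{equation}
where the product runs over the coordinates of $I$.
\end{lemma}
\pf Put $D_0=1$ and $D_j=\diag(S_jD_{j-1},D_{j-1})$, so that $D=D_n$. Using
$\pi(\phi_j(a))=S_j\pi(a)S_j^{-1}$ and $R_{j-1}=R_j\xi_j$, a comparison of
the four blocks gives $D_j^{-1}\pi(u_j)D_j=R_jw_j(\xi)$ by induction.

To compute $\Theta$, put $\theta_j=d\zeta_j/\zeta_j$. By the same
induction, $\zeta^\epsilon w\zeta^{-\epsilon}$ is the commutative matrix
$u$ evaluated at
$$z=t_1\cdots t_n,\qquad x_j=t_{j+1}\cdots t_n\zeta_j,\qquad
y_j=t_{j+1}\cdots t_n(1-t_j^2)\zeta_j^{-1}.$$
Its differential is $\zeta^\epsilon(\partial w)\zeta^{-\epsilon}$, so
$\Theta$ is the pullback of $\Tr(\gamma^Nu(du)^N)$.

The commutative $u$ is Clifford multiplication on spinors. By the usual
trace identities for gamma matrices, $\Tr(\gamma^Nu(du)^N)$ is a nonzero
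multiple of the volume form of the quadric $c=1$. Since
$dx_j\,dy_j=(dx_j/x_j)\,d(s_j-s_{j-1})$, this volume form is proportional
to $dz\,ds_1\cdots ds_{n-1}\prod_jdx_j/x_j$, with $dz$ omitted for odd $N$.
The substitution $z=t_1\cdots t_n$, $s_i=(t_{i+1}\cdots t_n)^2$ is
triangular, with Jacobian $2^{n-1}\prod t_j^{d_j-1}$.\eop

In particular $\int_I\Theta\neq0$, and we set
$\kappa_N=2^{N+1}n!/\int_I\Theta$. As in \cite{AB}, this is the
normalization of the commutative sphere.

\begin{proposition}\label{charge}
$\langle\tau_\sigma\rangle=1$ for all values of the parameters and all
$\sigma$.
\end{proposition}
\pf Let $\rho|k\rangle=\chi^k|k\rangle$. Then
$$\tau_\sigma(v^\sigma_N)=\kappa_N\int_I\Tr\big((G\otimes\rho)\,
\pi(u)(d\pi(u))^N\big).$$
Conjugate by $D$, which sends $|\epsilon,m\rangle$ to a multiple of
$|\epsilon,m-\epsilon\rangle$. By Lemma \ref{block} every factor becomes a
direct sum over $m\in\Z^n$ of $2^n\times2^n$ matrices.

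On the summand $m$, the operator $G\otimes\rho$ is $\chi^m\gamma^N$, and
$\Pi_j$ is the projection onto $m_j-\epsilon_j<0$. This projection is
scalar unless $m_j=0$, in which case it equals $\epsilon_j$. Every
$\theta_j$ must occur, so only $m=0$ contributes. There $\pi(u)$ and
$d\pi(u)$ become $w$ and $\partial w$, and we get
$\tau_\sigma(v^\sigma_N)=\kappa_N\int_I\Theta$.\eop

\section{The Hochschild Class}
Give $z$ degree $1$ and $x_j,y_j$ degree $j+1$. The associated graded
algebra of $P$ is a quantum affine space $\hat P$, with the same relations
except that $x_jy_j=y_jx_j$. We use the known homology of such spaces
\cite{Wa,Si}; for Koszul complexes of the quantum planes themselves see
\cite{GG}. By {\it parity} we mean the parity under $z\mapsto-z$.

\begin{lemma}\label{mono}
Suppose that $HH^\sigma_k(A)$ contains a nonzero class of given weight and
parity. Then $\hat P$ has a monomial $m$ of that weight and parity in which
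at least $k+1$ distinct generators occur, and such that $mX=\sigma(X)m$ for
every generator $X$ occurring in $m$. In particular $HH^\sigma_k(A)=0$ for
$k>N$.
\end{lemma}
\pf Let $L=\C[\ell^{\pm1}]$ and $\tilde P=P\otimes_{\C[c]}L$, with
$c=\ell^2$. The map $X\mapsto X\otimes\ell$ on generators gives
$\tilde P\cong A\otimes L$.

The algebra $\tilde P$ is flat over $P$. The bimodule
$\tilde P\otimes_P\tilde P$ is the sum of $\tilde P$ and a summand killed by
the central element $\ell\otimes1+1\otimes\ell$. This element acts
invertibly on $\tilde P$, so the second summand contributes nothing to Tor.
Flat base change therefore gives
$$HH^\sigma_*(P)\otimes_{\C[c]}L\cong HH^\sigma_*(\tilde P)
\cong HH^\sigma_*(A)\otimes HH_*(L).$$
These isomorphisms respect weight and parity, and $HH_1(L)\neq0$. So
$HH^\sigma_{k+1}(P)$ has a nonzero class of the given type. By the spectral
sequence of the filtration, so does $HH^\sigma_{k+1}(\hat P)$.

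The Koszul complex of $\hat P$ is a direct sum over monomials $m$. The
summand of $m$ has a basis indexed by the sets $J$ of generators occurring
in $m$, with $J$ in degree $|J|$. The coefficient of $J\setminus\{X\}$ in
the boundary of $J$ vanishes exactly when $mX=\sigma(X)m$. If this
equality fails for some $X$, the summand is the cone of an isomorphism and
is acyclic.\eop

Call $\sigma$ {\it resonant} if
\begin{equation}\label{res}
\chi_j=r^{-d_j-l_j}\quad\mbox{for even integers }\
0\leq l_1\leq\dots\leq l_n,
\end{equation}
with $l_1=0$ when $N$ is odd. The automorphism $\nu$ is always resonant.

\begin{theorem}\label{class}
The Hochschild class of $\tau_\sigma$ is nonzero if and only if $\sigma$ is
resonant.
\end{theorem}
\pf Assume (\ref{res}). Put $l_0=0$ and
$f=\prod_{j=1}^ns_{j-1}^{(l_j-l_{j-1})/2}$. Then $f$ commutes with $z$, and
$x_jf=r^{l_j}fx_j$, $y_jf=r^{-l_j}fy_j$. Hence $\sigma(a)f=f\nu(a)$ for all
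$a$. Let $fv^\nu_N$ be obtained by multiplying the first factor of
$v_N^\nu$ on the left by $f$. By Lemma \ref{vol},
$b_\sigma(fv^\nu_N)=f\,b_\nu v^\nu_N=0$.

We evaluate $\tau_\sigma(fv^\nu_N)$ as in Proposition \ref{charge}, using
$\pi(f)=\prod\xi_j^{l_j}$. Again only the summand $m=0$ contributes. There
$k=-\epsilon$, and the diagonal factor in front of $w(\partial w)^N$ is
$$\gamma^N\prod_jr^{-d_j\epsilon_j}\chi_j^{-\epsilon_j}
(t_jr^{-\epsilon_j})^{l_j}=\gamma^N\prod_jt_j^{l_j}.$$
By (\ref{Theta}),
$$\tau_\sigma(fv^\nu_N)=2^{N+1}n!\prod_j\frac{d_j}{d_j+l_j}\neq0,$$
where the product runs over the coordinates of $I$.

Conversely, $\tau_\sigma$ is supported in weight zero. For even $N$ it is
also odd, because $z\mapsto-z$ corresponds to $t_1\mapsto-t_1$, which
reverses the orientation of $I$. If its Hochschild class is nonzero,
Lemma \ref{mono} gives a monomial
$$m=z^a(x_1y_1)^{a_1}\cdots(x_ny_n)^{a_n},\qquad a_j\geq1,$$
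with $a$ odd if $N$ is even and $a=0$ otherwise. In $\hat P$ we have
$x_jm=r^{a+2a_1+\dots+2a_{j-1}}mx_j$. So the condition
$mx_j=\chi_jx_jm$ is (\ref{res}), with
$l_j=a+2a_1+\dots+2a_{j-1}-d_j$.\eop

For $SU_q(2)$ this agrees with \cite[Theorem 1.1]{HK}. On the compact real
form much more vanishes.

\begin{proposition}\label{drop}
Let $r>0$, $r\neq1$ and $|p_{ji}|=1$. Suppose that no $|\chi_j|$ belongs to
$\{r^{-1},r^{-2},\ldots\}$. Then $HH^\sigma_k(A)=0$ for all $k\geq2$.
\end{proposition}
\pf Otherwise Lemma \ref{mono} gives a monomial $m$ with at least three
distinct generators. Let $j$ be the largest index such that $x_j$ or $y_j$
occurs in $m$. The degree $g$ of $m$ in the generators of $P_{j-1}$ is then
at least $1$. Taking absolute values in $mX=\sigma(X)m$, for $X=x_j$ or
$y_j$, gives $|\chi_j|r^g=1$, a contradiction.\eop

\section{Uniqueness}
Let $Q=P/(c)$. Since $c$ is central and not a zero divisor, $Q$ is the
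graded algebra associated to the usual degree filtration of $A$. Its
Hilbert series is $(1-t^2)/(1-t)^{N+1}$. We shall bound the homology of $Q$
by means of the matrix factorization $u^2=c$. The link between quadrics,
Clifford algebras and matrix factorizations that we exploit is well known;
for its noncommutative form see \cite{SV,HY,MU}.

\subsection{The Koszul complex of the cone}
Order the generators as $z<x_1<y_1<\dots<x_n<y_n$. The relations of $Q$
express each decreasing product of two generators, and also $x_ny_n$,
through lexicographically smaller products. The words avoiding these
products have the Hilbert series above, so they form a basis. Thus $Q$ is a
PBW algebra and hence Koszul \cite[Chapter 4]{PP}. The same holds for $P$.

Let $W_k\subset V^{\otimes k}$ consist of the tensors killed by multiplying
any two adjacent factors in $Q$. Its dual is the component $Q^!_k$ of the
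quadratic dual algebra. By Koszulity the subcomplex
$(Q\otimes W_*,b_\sigma)$ computes $HH^\sigma_*(Q)$ \cite[Section 3]{VdB},
and $\sum_k(\dim W_k)t^k=(1+t)^N/(1-t)$. So $\dim W_k=2^N$ for $k\geq N$.

Write $u=\sum_a\Gamma_aX^a$, where the $X^a$ are the generators and the
$\Gamma_a$ are constant matrices. Let $M^{(k)}$ be the space of all
$2^n\times2^n$ matrices if $N$ is even, and of those with
$\gamma X\gamma=(-1)^kX$ if $N$ is odd. It has dimension $2^N$.

\begin{lemma}\label{span}
For $k\geq N$ the products of $k$ matrices $\Gamma_a$ span $M^{(k)}$, and
$X\mapsto\Tr(Xu^{\otimes k})$ is an isomorphism of $M^{(k)}$ onto $W_k$.
\end{lemma}
\pf We prove the first claim for $u_j$ and $k\geq d_j+1$. It is clear for
$u_0=z$ when $N$ is even, and for $u_1$ when $N$ is odd.

The coefficients of $u_j$ are the block matrix units $e_{12},e_{21}$, and
block diagonal matrices whose lower blocks are, up to sign, the
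coefficients of $u_{j-1}$. Let $Y$ be a product of matrices of the latter
kind, and $Y'$ its lower block. Then $e_{12}Ye_{21}$, $e_{12}Y$, $Ye_{21}$
and $e_{21}e_{12}Y$ place $Y'$ in each of the four blocks. They use
$k-2$ or $k-1$ factors in $Y$, so the induction hypothesis applies.

The map $X\mapsto\Tr(Xu^{\otimes k})$ lands in $W_k$ because $u^2=0$ over
$Q$. It is injective by the first claim, and the dimensions agree.\eop

For $X\in M^{(k)}\otimes P$ put $\eta=(-1)^k$ and
$\nabla_\eta X=uX-\eta Xu$. Since $u^2$ is central,
$\nabla_{-\eta}\nabla_\eta=0$. The following is a form of Kn\"orrer
periodicity.

\begin{lemma}\label{knorrer}
If $\nabla_\eta X=0$, then $X=\alpha1+\nabla_{-\eta}Y$ with
$Y\in M^{(k+1)}\otimes P$ and $\alpha\in\C$. If $k$ is odd we may take
$\alpha=0$.
\end{lemma}
\pf We argue by induction for $(P_j,u_j)$. For $j=0$ and $N$ even,
$\nabla_+=0$ and $\nabla_-=2z$ on $\C[z]$. For $j=0$ and $N$ odd,
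$M^{(0)}=\C$ and $M^{(1)}=0$. In both cases the claim holds.

Filter $P_j$ by the degree in $x=x_j$ and $y=y_j$. In the associated graded
algebra $F$ these two elements commute and are normal, and we extend
$\phi_j$ to $F$ by fixing them. The leading part of $\nabla_\eta$ is
$$\nabla^0_\eta X=\begin{pmatrix}
xX_{21}-\eta X_{12}y& xX_{22}-\eta X_{11}x\\
yX_{11}-\eta X_{22}y& yX_{12}-\eta X_{21}x\end{pmatrix}.$$
Suppose $\nabla_\eta^0X=0$. The upper left entry shows that $X_{21}=yg$
for some $g$. Subtracting $\nabla^0_{-\eta}\diag(g,0)$ makes $X_{21}$, and
hence $X_{12}$, zero. The upper right entry then gives
$$X=J_\eta(X_{22}),\qquad J_\eta(f):=\diag(\eta\phi_j(f),f).$$
Subtracting $\nabla^0_{-\eta}$ of an off--diagonal matrix changes $X_{22}$
by an arbitrary matrix over $yF+Fx$. So the kernel of $\nabla^0_\eta$ is
the image of $\nabla^0_{-\eta}$ in positive degree. In degree zero it
consists of the $J_\eta(f)$ with $f$ a matrix over $P_{j-1}$.

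By lowering the degree repeatedly, we reduce any $X\in\ker\nabla_\eta$,
modulo the image of $\nabla_{-\eta}$, to such a $J_\eta(f)$. From
(\ref{rel}) we get
$$\nabla_\eta J_\eta(f)=-J_{-\eta}(u_{j-1}f-\eta fu_{j-1}),\qquad J_+(1)=1,$$
and the induction hypothesis completes the proof. For odd $N$ all the maps
used are homogeneous for the grading by $\gamma$.\eop

\begin{proposition}\label{jac}
$\dim HH^\sigma_{N+1}(Q)\leq1$.
\end{proposition}
\pf For $k\geq N$, identify $M^{(k)}\otimes Q$ with $Q\otimes W_k$ by
$X\mapsto\Tr(GX\otimes u^{\otimes k})$. By (\ref{G}), for $k>N$ the
boundary $b_\sigma$ becomes $X\mapsto Xu+(-1)^{k+N}uX$. Hence
$HH^\sigma_{N+1}(Q)$ is the space of $X\in M^{(0)}\otimes Q$ commuting with
$u$, modulo the matrices $uY+Yu$ with $Y\in M^{(1)}\otimes Q$.

Lift such an $X$ to $P$, so that $\nabla_+X=cZ$. Then $c\nabla_-Z=0$, hence
$\nabla_-Z=0$, and $Z=\nabla_+Y'$ by Lemma \ref{knorrer}. Applying the
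lemma again, $X-cY'=\alpha1+\nabla_-Y$. So the identity matrix spans the
homology.\eop

\subsection{From the cone to the sphere}
The next lemma is Goodwillie's argument for graded algebras \cite{Go}.

\begin{lemma}\label{euler}
The map $B:\HC^\sigma_k(Q)\to HH^\sigma_{k+1}(Q)$ is injective.
\end{lemma}
\pf Work with homogeneous $\sigma$--invariant tensors in the normalized
complex, where $Ba=\sum_{i=0}^k1\otimes\lambda_\sigma^ia$. The degree
operator is a derivation, so the map
$$\iota(a_0,a_1,\ldots,a_{k+1})=\deg(a_1)\,(a_0a_1,a_2,\ldots,a_{k+1})$$
anticommutes with $b_\sigma$. Modulo $1-\lambda_\sigma$ we have
$\iota Ba=\deg(a)\,a$. The total degree is positive on the reduced cyclic
complex, so $B$ has a left inverse.\eop

\begin{theorem}\label{unique}
Let the parameters and the diagonal automorphism $\sigma$ be arbitrary.
\begin{itemize}
\item[{\rm a)}] The character $\varphi$ of any $\sigma$--cycle of
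dimension $N$ over $\Sph^N_{q,r}$ is cohomologous to
$\langle\varphi\rangle\,\tau_\sigma$.
\item[{\rm b)}] For $k\geq N$, the space $\HC^k_\sigma(A)$ is $\C$ if
$k\equiv N$ mod $2$, and zero otherwise. Under the hypotheses of
Proposition \ref{drop} this holds for all $k\geq1$.
\item[{\rm c)}] A $\sigma$--cycle of dimension $N$ with nonzero Hochschild
class exists if and only if $\sigma$ is resonant. An ordinary one exists if
and only if $r$ is a root of unity, of odd order when $N$ is even.
\end{itemize}
\end{theorem}
\pf The operator $\lambda_\sigma$ is semisimple. So the reduced cyclic
complex of $Q$ is the graded complex associated to that of $A$, and
$\dim\HC^\sigma_k(A)\leq\dim\HC^\sigma_k(Q)$. By (\ref{SBI}),
Lemma \ref{euler} and Proposition \ref{jac},
$$\dim\HC^\sigma_N(Q)+\dim\HC^\sigma_{N+1}(Q)
=\dim HH^\sigma_{N+1}(Q)\leq1 .$$
By Proposition \ref{charge} the class of $v_N^\sigma$ in $\HC^\sigma_N(A)$
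is nonzero. It therefore spans $\HC^\sigma_N(A)$, and
$\HC^\sigma_{N+1}(A)=0$. This proves a).

By (\ref{SBI}), $S:\HC^\sigma_{k+2}(A)\to\HC^\sigma_k(A)$ is bijective when
$HH^\sigma_{k+1}(A)$ and $HH^\sigma_{k+2}(A)$ vanish. So b) follows from
Lemma \ref{mono} and Proposition \ref{drop}.

The first claim in c) follows from a) and Theorem \ref{class}. If $\id$ is
resonant, then $r^{d_n+l_n}=1$, and the exponent is positive and congruent
to $N-1$ mod $2$. Conversely, suppose $r^h=1$ with $h\geq1$, and with $h$
odd when $N$ is even. Then (\ref{res}) holds for $\chi_j=1$ with
$l_j=(h-1)d_j$.\eop

\section{Covariant Cycles}
From now on $r>0$ and $|p_{ji}|=1$. The compact quantum group
$H=SO_{q,r}(N+1)$ coacts on $P$ and $A$ by
$\delta(X^a)=\sum_b T^a_{\ b}\otimes X^b$, and it fixes $c$. We use two
standard facts \cite{Wo}, \cite[Chapters 9 and 11]{KS}. Neither is affected
by the multiparametric twist.
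\begin{itemize}
\item Comodules are semisimple, and the simple ones have the same
characters as for $SO(N+1)$.
\item The Haar state satisfies $h(gg')=h(\vartheta(g')g)$. The automorphism
$\vartheta$ is given by $\vartheta(T)=\Delta T\Delta$, where the diagonal
matrix $\Delta$ is the matrix on $V$ of an automorphism
$\sigma_0\in\{\nu,\nu^{-1}\}$. (The $d_j$ are the coordinates of the sum of
the positive roots.)
\end{itemize}

A cycle is {\it covariant} if $\delta$ extends to its differential algebra
and leaves the integral invariant. Its character is then invariant.
Conversely, an invariant cocycle defines a covariant cycle on the universal
calculus. Let $\Av=(h\otimes\id)\delta$ be the projection of
$A^{\otimes(k+1)}$ onto its invariant elements. A functional $\varphi$ is
invariant if and only if $\varphi=\varphi\Av$.

\begin{lemma}\label{average}
We have $\Av v^\nu_N=v^\nu_N$, $\ \Av\lambda_{\nu^{-1}}=\lambda_\nu\Av$ and
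$\Av b_{\nu^{-1}}=b_\nu\Av$.
\end{lemma}
\pf By Lemma \ref{vol}, multiplying any two adjacent factors of $v^\nu_N$
in $P$ gives zero. The tensors in $V^{\otimes(N+1)}$ with this property
form a subcomodule. It has dimension one, since $P$ is Koszul with Hilbert
series $(1-t)^{-N-1}$. So it is trivial, and $v^\nu_N$ is invariant.

On generators we see that
$\delta\sigma_0=(\vartheta\otimes\sigma_0^{-1})\delta$. The modular
property of $h$ then gives
$\Av\lambda_{\sigma_0}=\lambda_{\sigma_0^{-1}}\Av$. Since $\Av$ commutes
with the multiplication of adjacent factors, also
$\Av b_{\sigma_0}=b_{\sigma_0^{-1}}\Av$.

It remains to exclude $\sigma_0=\nu$ when $r\neq1$. In that case
$$\lambda_{\nu^{-1}}v^\nu_N=\Av\lambda_\nu v^\nu_N=v^\nu_N
=\lambda_\nu v^\nu_N,$$
so $\nu^2$ would act trivially on the last factor of $v^\nu_N$. But $x_n$
or $y_n$ occurs in $v^\nu_N$, because $\tau_\nu(v^\nu_N)\neq0$ requires the
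presence of $\theta_n$. By cyclicity it occurs in the last factor, and
$\nu^2$ multiplies it by $r^{\mp2(N-1)}\neq1$.\eop

\begin{lemma}\label{invariants}
Every invariant functional on $W_{N+1}$ is of the form
$\Tr(Xu^{\otimes(N+1)})\mapsto\Tr(X\omega)$, with $\omega$ in the span of
$1$ and $\gamma^N$.
\end{lemma}
\pf The algebra $Q^!$ is a comodule algebra generated by $V^*$. The
matrices $\Gamma_a$ define a representation of it, which by
Lemma \ref{span} identifies $Q^!_k$ with $M^{(k)}$ for $k\geq N$. The
weights of $M^{(k)}$ do not depend on the parameters. So $Q^!_k$ decomposes
like the classical sum of the $\Lambda^l\C^{N+1}$ with $l\equiv k$ mod $2$.

Let $Z\subset Q^!_{N+1}=M^{(0)}$ be the space of invariants. By this
decomposition, $Z$ and the space of comodule maps $V^*\to Q^!_{N+2}$ have
the same dimension, namely $1$ for even $N$ and $2$ for odd $N$.

For $\omega\in Z$, both $\Gamma_a\mapsto\Gamma_a\omega$ and
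$\Gamma_a\mapsto\omega\Gamma_a$ are comodule maps. Since $u^2=c1$, the
identity matrix is a linear combination of the $\Gamma_a\Gamma_b$. Hence
the first map determines $\omega$, and by the dimension count every
comodule map is of the first kind. So there is a linear map
$\alpha:Z\to Z$ with $\omega\Gamma_a=\Gamma_a\alpha(\omega)$ for all $a$.

It follows that
$\omega\Gamma_a\Gamma_b=\Gamma_a\Gamma_b\alpha^2(\omega)$. Taking the
combination that gives the identity, $\alpha^2(\omega)=\omega$. Thus
$\omega$ commutes with all $\Gamma_a\Gamma_b$, and by Lemma \ref{span} it
is central in $M^{(0)}$. That centre is spanned by $1$ and $\gamma^N$.\eop

\begin{proposition}\label{covariant}
The functional $\hat\tau=r^{-(d_1+\dots+d_n)}\,\tau_\nu\Av$ is the
character of a covariant $\nu^{-1}$--cycle of dimension $N$ and charge one.
\end{proposition}
\pf By Lemma \ref{average}, $\tau_\nu\Av$ is an invariant cocycle for
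$\nu^{-1}$, and $\tau_\nu\Av(v^\nu_N)=\tau_\nu(v^\nu_N)$. For odd $N$ and
$\sigma=\nu^{\pm1}$ we have $\chi_1=1$, so
$\Tr(K\gamma)=\prod(1-\chi_j)=0$. Lemma \ref{invariants} therefore gives,
for every $N$, a constant $\beta$ such that
$$\tau_\nu\Av(v^\sigma_N)=\beta\,\Tr K=\beta\prod_j(1+\chi_j),
\qquad\sigma=\nu^{\pm1}.$$
The value for $\nu^{-1}$ is $\prod_jr^{d_j}$ times the value for $\nu$.
Now apply Proposition \ref{charge}.\eop

\begin{theorem}\label{three}
On the compact real form of $\Sph^N_{q,r}$, consider the following
properties of a $\sigma$--cycle of dimension $N$ and nonzero charge:
\begin{itemize}
\item[{\rm a)}] it is ordinary;
\item[{\rm b)}] it is covariant;
\item[{\rm c)}] its Hochschild class is nonzero.
\end{itemize}
For every $r>0$, each property is realized by a cycle of charge one, with
character $\tau_\id$, $\hat\tau$ and $\tau_\nu$ respectively. For $r=1$
the three characters coincide, and up to normalization they are the
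character of \cite{AB}. For $r\neq1$ no such cycle has two of the three
properties.
\end{theorem}
\pf Existence follows from Propositions \ref{charge} and \ref{covariant}
and Theorem \ref{class}. For $r=1$ we have $\nu=\id$, and $\tau_\id$ is
invariant by Proposition \ref{limit}, since the cycle of \cite{AB} is
covariant. So the three characters agree.

Let $r\neq1$. Proposition \ref{drop} shows that a) excludes c). Suppose
that b) holds, and let $\varphi$ be the character. Put
$g=\sigma^{-1}\nu^{-1}$. By Lemma \ref{average},
$$\varphi\circ(\id^{\otimes N}\otimes g)=\varphi\lambda_{\nu^{-1}}
=\varphi\Av\lambda_{\nu^{-1}}=\varphi\lambda_\nu\Av ,$$
so this functional is invariant too.

The restriction of $\varphi$ to $V^{\otimes N}\otimes V$ is nonzero,
because the charge is. It defines a comodule map $\Phi$ from $V$ to a dual
of $V^{\otimes N}$, which is injective since $V$ is simple. As $\Phi g$ is
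also a comodule map, so is $g|_V$, and $g|_V$ is a scalar. Its eigenvalues
on $x_j$ and $y_j$ are inverse to each other, so $g|_V=\pm1$. Hence
$|\chi_j|=r^{d_j}$. Since $d_n=N-1>0$ this excludes a), and by
Proposition \ref{drop} it excludes c).\eop

\begin{remark}{\rm
For $r\neq1$ we do not claim that the calculi above have the classical
rank, and we have not extended the Hodge theory of \cite{AB} to them.
Cycles of positive dimension less than $N$ are classified here only under
the hypotheses of Proposition \ref{drop}.\eop}
\end{remark}

\end{document}
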